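\documentclass[a4paper,12pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
\textbf{Distribution of the time of falling and the limit of complete falling\\ of a quantum particle in an inverse square potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
The fall of a quantum particle to the centre of the potential $-\gamma/r^2$ is considered. We find the whole probability distribution of the time of falling, for every initial state and every time-independent absorbing boundary condition in a partial wave. The moment at which $\av{r^2}$ formally vanishes was proposed earlier as the time of falling. For a perfect absorber we show that it is a sharp upper bound on the harmonic mean of the true time. We then prove a sharp bound on the probability of falling for any centre of limited reflectivity, even a time-dependent or nonlinear one. It gives the exact critical coupling above which a wave packet can fall completely. Complete falling in a finite time is impossible for a static centre, and it is possible above the critical coupling for a driven one. The distribution is shown to describe atoms near a charged wire of finite radius, with an explicit error bound. An experiment is proposed whose outcome does not depend on the initial radial wave function.\bigskip

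PACS number(s): 03.65.-w, 03.65.Db, 03.65.Xp, 37.10.Gh.
\end{quote}

\section{Introduction}

The attractive inverse square potential is the weakest power law that overcomes the centrifugal barrier. In $d\geq2$ dimensions the substitution $\psi=r^{(1-d)/2}u(r)Y_l$ leads to the radial equation
\begin{equation}\label{ham}
i\hbar\dot u=Hu,\qquad H=-\frac{\hbar^2}{2m}\left(\partial_r^2+\frac{\sigma^2+1/4}{r^2}\right),
\end{equation}
where $\sigma^2=2m\gamma/\hbar^2-(|l|+d/2-1)^2$. If $\sigma^2>0$, the energy has no lower bound and the Hamiltonian needs a boundary condition at the origin \cite{case}. We call such a partial wave open. This regime occurs in the Efimov effect \cite{efimov}, for an electron near a polar molecule \cite{dipole}, and for a neutral atom near a charged wire, where the loss of atoms has been measured \cite{dus}.

An absorbing centre is described by a non-self-adjoint boundary condition. The stationary theory of such a centre is old, and a perfect absorber is known to capture the fraction $1-e^{-2\pi\sigma}$ of an incident partial wave \cite{stat}. The corresponding non-unitary evolution was constructed by Nelson \cite{nelson} and related to self-adjoint extensions in \cite{radin}. For a partially reflecting centre, cross sections and decaying bound states were found in \cite{werner,pbo}. The resolvent, spectrum and scattering theory for general boundary conditions were worked out rigorously by Derezi\'nski and Richard \cite{dr}.

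A classical particle reaches the centre at a definite time. Vasyuta and Tkachuk \cite{vt} asked for the quantum counterpart of this time. From the Heisenberg equations they obtained $\av{r^2}=Q(t)$, where
\begin{equation}\label{par}
Q(t)=\av{r^2}_0+\frac{\av{\bm{rp}+\bm{pr}}_0}{m}\,t+\frac{2\av{H}_0}{m}\,t^2,
\end{equation}
and they identified the time of falling with a positive root $t_f$ of $Q$. This calculation leaves out boundary terms at $r=0$. Later Tribelsky \cite{trib} constructed particular self-similar solutions which shrink to a point in a finite time, and argued that they attract a wider class of solutions. No boundary condition is prescribed for them. A recent survey is given in \cite{sm}.

Our aim is to find when, and with what probability, an arbitrary wave packet falls. We replace the single number $t_f$ by an exact distribution, given by (\ref{law}) and (\ref{ml}), and find the meaning of $t_f$ in (\ref{harm}). We obtain the sharp bound (\ref{ceil}) on the probability of falling and the necessary and sufficient condition (\ref{gc}) for complete falling. We also show that collapse in a finite time cannot occur for any static centre which absorbs or reflects. To our knowledge these results are new.

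Section 2 treats a perfectly absorbing centre, and Section 3 treats a general one. In Section 4 we pass to a wire of finite radius. An experiment is proposed in Section 5, and Section 6 contains the conclusions.

\section{Distribution of the time of falling}

We put $\hbar=m=1$ and restore the units in some final formulas. The centre is assumed not to mix partial waves, so their probabilities add. We fix an open partial wave, $\sigma>0$, and write
\begin{equation}
\eta=e^{-\pi\sigma}.
\end{equation}

Let $\mathcal D$ be the set of functions $f\in L^2(0,\infty)$ with $Hf\in L^2(0,\infty)$. It is known \cite[Sec.~2]{dr} that each $f\in\mathcal D$ behaves near the origin as
\begin{equation}\label{amp}
f=\sqrt{r/\sigma}\left(f_-r^{-i\sigma}+f_+r^{i\sigma}\right)+o(r^{3/2}),
\end{equation}
and that the derivative of the remainder is $o(r^{1/2})$. The numbers $f_-$ and $f_+$ are the amplitudes of the ingoing and outgoing waves. Integration by parts, to which infinity does not contribute, gives
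\begin{equation}\label{green}
\av{f,Hg}-\av{Hf,g}=-i\left(\bar f_-g_--\bar f_+g_+\right).
\end{equation}
Taking for $f$ a cut-off power $r^{1/2\mp i\sigma}$, we see that $|g_\mp|\leq{\rm const}\,(\|g\|+\|Hg\|)$.

By a solution we mean a function $u(t)\in\mathcal D$ which is continuously differentiable in $L^2$ and obeys (\ref{ham}). For any two solutions, (\ref{green}) gives the conservation law
\begin{equation}\label{cons}
\av{v(0),u(0)}=\av{v(t),u(t)}+\int_0^t\left(\bar v_-u_--\bar v_+u_+\right)dt'.
\end{equation}
A similar balance of fluxes is used for the Liouville potential in \cite{lr}. Following the usual rule for absorbing boundaries \cite{abr}, for a normalized initial state $u_0$ we define the probability of having fallen before the time $t$, and its density, by
\begin{equation}
P(t)=1-\|u(t)\|^2,\qquad w(t)=\dot P(t)=|u_-|^2-|u_+|^2 .
\end{equation}

A static centre is described by the condition
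\begin{equation}\label{bc}
u_+=\kappa u_-,\qquad |\kappa|\leq1 .
\end{equation}
The values $|\kappa|=1$ give the self-adjoint extensions, and $\kappa=0$ gives the perfect absorber. The operator $H$ with condition (\ref{bc}) is closed, and its adjoint has the condition $u_-=\bar\kappa u_+$ \cite[Sec.~2.3]{dr}. By (\ref{green}), both $-iH$ and its adjoint are dissipative, so the evolution is a contraction semigroup \cite{lp}. For $|\kappa|<1$ equation (\ref{cons}) gives
\begin{equation}\label{bdd}
(1-|\kappa|^2)\int_0^\infty|u_-|^2dt\leq\|u_0\|^2 .
\end{equation}
Hence the amplitudes $u_\pm\in L^2(0,\infty)$ and the law (\ref{cons}) extend by continuity to every $u_0\in L^2$.

In the rest of this section $\kappa=0$, and we write $P_0$, $w_0$ and $a$ for $P$, $w$ and $u_-$. We introduce the transform
\begin{equation}\label{F}
F(\xi)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{1/2-i\sigma}e^{i\xi r^2/2}u_0(r)\,dr=\frac1{\sqrt{2\pi}}\int_0^\infty e^{i\xi x}f(x)\,dx,
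\end{equation}
where $x=r^2/2$ and $f=r^{-1/2-i\sigma}u_0$. By the Plancherel theorem, $\int_{-\infty}^\infty|F|^2d\xi=\|u_0\|^2$.

On functions $r^{1/2-i\sigma}g(x)$ the Hamiltonian acts as $g\mapsto-xg''-(1-i\sigma)g'$. Substitution then shows that the Gaussian packets familiar from conformal mechanics \cite{conf},
\begin{equation}\label{gauss}
u=\sqrt{r/\sigma}\;r^{-i\sigma}\,y^{-1+i\sigma}\exp\left(\frac{i\dot y r^2}{2y}\right),
\end{equation}
obey (\ref{ham}) whenever $\ddot y=0$. We take $y=1+ibt$ with $b>0$. These packets are square integrable and have $u_+=0$. For them
\[
a(t)=(it)^{-1+i\sigma}\left(b-\frac it\right)^{-1+i\sigma},\qquad
F(\xi)=\frac{2^{-i\sigma}\Gamma(1-i\sigma)}{\sqrt{2\pi\sigma}}\,(b-i\xi)^{-1+i\sigma},
\]
with principal values of the powers. Therefore
\begin{equation}\label{a}
a(t)=C\,t^{-1+i\sigma}F(1/t),\qquad C=-\frac{i\,2^{i\sigma}\sqrt{2\pi\sigma\eta}}{\Gamma(1-i\sigma)} .
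\end{equation}
Since $|\Gamma(1-i\sigma)|^2=\pi\sigma/\sinh\pi\sigma$, we have $|C|^2=1-\eta^2$.

Both sides of (\ref{a}) are bounded linear maps from $u_0$ to $L^2(0,\infty)$, the left one by (\ref{bdd}) and the right one by the Plancherel theorem. The initial values of (\ref{gauss}) span a dense set, by the uniqueness theorem for the Laplace transform. So (\ref{a}) holds for all $u_0$. \emph{For every initial state, the time of falling into a perfect absorber has the density}
\begin{equation}\label{law}
w_0(t)=\frac{m\left(1-e^{-2\pi\sigma}\right)}{2\pi\hbar\,t^2}\left|\int_0^\infty r^{1/2-i\sigma}\exp\left(\frac{imr^2}{2\hbar t}\right)u_0(r)\,dr\right|^2 .
\end{equation}
Equivalently,
\begin{equation}\label{P0}
P_0(t)=(1-\eta^2)\int_{1/t}^\infty|F(\xi)|^2d\xi .
\end{equation}

The Fourier transform of a nonzero $L^2$ function on a half-line is nonzero almost everywhere \cite{koosis}. Hence $w_0(t)>0$ for almost all $t$, and the negative values of $\xi$ carry a positive weight. For every state this gives
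\begin{equation}\label{ceil0}
P_0(\infty)<1-\eta^2 .
\end{equation}
If $\sqrt r\,u_0$ is integrable, then $t^2w_0(t)\to(1-\eta^2)|F(0)|^2$ as $t\to\infty$. When $F(0)\neq0$, the mean time of falling is therefore infinite, even among the particles that do fall.

The result can be written through the dilation generator $D=(\bm{rp}+\bm{pr})/2$, which acts on $u$ as $-i(r\partial_r+1/2)$. Its eigenfunction $r^{-1/2+i\lambda}$ corresponds to $f\propto x^{-1/2+i\mu}$ with $\mu=(\lambda-\sigma)/2$. For $\xi>0$ the Fourier transform sends $x^{-1/2+i\mu}$ to
\[
(2\pi)^{-1/2}\,\Gamma(1/2+i\mu)\,e^{i\pi/4-\pi\mu/2}\,\xi^{-1/2-i\mu}.
\]
The squared modulus of the coefficient is $(1+e^{2\pi\mu})^{-1}$. The Plancherel theorem for the Mellin transform then gives $\int_0^\infty|F|^2d\xi=\av{(1+e^{\pi(D-\sigma)})^{-1}}_0$. Multiplication of $u_0$ by $e^{ir^2/2t}$ turns $F(\xi)$ into $F(\xi+1/t)$, and $e^{-ir^2/2t}De^{ir^2/2t}=D+r^2/t$. Thus
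\begin{equation}\label{fermi}
P_0(t)=(1-\eta^2)\av{\frac1{1+\exp\left[\pi\left(D+r^2/t-\sigma\right)\right]}}_0 .
\end{equation}

Real radial functions were studied in detail in \cite{vt}. For them the distribution of $D$ is even, so at $t=\infty$ the function in (\ref{fermi}) may be replaced by its even part,
\[
\frac12+\frac{1-\eta^2}{2\,(1+\eta^2+2\eta\cosh\pi D)} .
\]
It follows that \emph{every real initial state, of any energy, satisfies}
\begin{equation}\label{real}
\tfrac12\left(1-e^{-2\pi\sigma}\right)<P_0(\infty)<1-e^{-\pi\sigma}.
\end{equation}
Both bounds are sharp, since the distribution of $D$ can be concentrated at large $|D|$ or near zero. In particular, real states with $\av H_0\geq0$ fall with positive probability, although (\ref{par}) has no root for them. For the planar states $\psi_s\propto r^se^{-\beta r^2/2}$ of \cite{vt}, formula (\ref{law}) gives, with $\tau=\beta t$,
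\begin{equation}
w_0(t)=(1-\eta^2)\,\frac{2^s\left|\Gamma\left(1+\frac{s+i\sigma}2\right)\right|^2}{\pi\,\Gamma(s+1)}\;\frac{\beta\,\tau^s\,e^{\sigma\arctan(1/\tau)}}{(1+\tau^2)^{1+s/2}} .
\end{equation}

We now find the meaning of $t_f$. Let $u_0$ be smooth and vanish near $r=0$ and at large $r$. Multiplication of $F$ by $\xi$ corresponds to $f\mapsto if'$, that is, to the symmetric operator
\begin{equation}
\Xi=\frac ir\,\partial_r+\frac{\sigma-i/2}{r^2}
\end{equation}
acting on $u_0$. This is the quantized form of the classical inverse time of falling, $-\dot r/r+\sigma/r^2$. Integration by parts gives
\[
\|r\,\Xi u_0\|^2=2\av H_0+2\sigma\av\Xi_0,\qquad \re\av{ru_0,r\,\Xi u_0}=\sigma-\av D_0 .
\]
Substituting these relations into (\ref{par}), we obtain
\begin{equation}\label{Qid}
Q(t)/t^2=\left\|r\left(\Xi-1/t\right)u_0\right\|^2-2\sigma\av{\Xi-1/t}_0 .
\end{equation}
The norm here is not zero, because $(\xi-1/t)F(\xi)$ does not vanish identically. So $Q(t_f)=0$ implies $\av\Xi_0>1/t_f$. Moreover, $\int_0^\infty\xi|F|^2d\xi\geq\av\Xi_0$ and $\int_0^\infty|F|^2d\xi\leq1$. By (\ref{P0}), \emph{the harmonic mean $t_h$ of the time of falling, taken over the particles that fall, is smaller than $t_f$}:
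\begin{equation}\label{harm}
\frac1{t_h}=\frac1{P_0(\infty)}\int_0^\infty\frac{w_0(t)}t\,dt>\frac1{t_f}.
\end{equation}

This bound is sharp for each $\sigma>0$. Take a state with $\av H_0<0$, which exists in any open partial wave, and multiply it by $e^{-ibr^2/2}$. The distribution $|F|^2$ moves to the right by $b$, and by (\ref{Qid}) so does $1/t_f$. Hence $t_h/t_f\to1$ as $b\to\infty$.

\section{Quantum limit of complete falling}

We now let the centre reflect. At first we impose no boundary condition. We only assume that the centre returns at most the fraction $\rho^2<1$ of the flux which it has received:
\begin{equation}\label{refl}
\int_0^t|u_+|^2dt'\leq\rho^2\int_0^t|u_-|^2dt'\qquad\text{for all }t .
\end{equation}
This covers (\ref{bc}) with $|\kappa|\leq\rho$. It also allows a reflection which is time-dependent, delayed or nonlinear.

Let $v$ be the evolution of the same initial state with a perfect absorber, and put $n=\|u(t)\|$, $n_0=\|v(t)\|$. From (\ref{cons}) and (\ref{refl}) we have
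\[
\int_0^t|v_-|^2dt'=1-n_0^2,\qquad \int_0^t|u_-|^2dt'\leq\frac{1-n^2}{1-\rho^2}.
\]
Next we apply (\ref{cons}) to the pair $v,u$. Since $v_+=0$, the Cauchy--Schwarz inequality gives
\[
(1-\rho^2)(1-nn_0)^2\leq(1-n^2)(1-n_0^2)=(1-nn_0)^2-(n-n_0)^2 .
\]
Thus $|n-n_0|\leq\rho\,(1-nn_0)$. \emph{For every state, every time and every centre obeying (\ref{refl}),}
\begin{equation}\label{two}
\frac{n_0-\rho}{1-\rho n_0}\leq\sqrt{1-P(t)}\leq\frac{n_0+\rho}{1+\rho n_0},\qquad n_0=\sqrt{1-P_0(t)},
\end{equation}
where $P_0$ is known from (\ref{P0}). The left-hand side increases with $n_0$, and $n_0(t)\geq n_0(\infty)>\eta$ by (\ref{ceil0}). For $\rho\leq\eta$ we conclude that
\begin{equation}\label{ceil}
\sup_tP(t)<P_{\max}=1-\left(\frac{\eta-\rho}{1-\eta\rho}\right)^2=\frac{(1-\rho^2)(1-\eta^2)}{(1-\eta\rho)^2}.
\end{equation}

To find the distribution itself, we use the solution of $H\chi_z=z\chi_z$ which decays at infinity. For $z\notin[0,\infty)$ and $k=\sqrt{-2z}$, $\re k>0$, it is
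\begin{equation}\label{chi}
\chi_z=-\frac{2i\,(k/2)^{-i\sigma}}{\Gamma(1-i\sigma)}\sqrt{\sigma r}\,K_{i\sigma}(kr)\simeq\sqrt{r/\sigma}\left(r^{i\sigma}-\theta(z)\,r^{-i\sigma}\right),\quad r\to0,
\end{equation}
where
\begin{equation}\label{theta}
\theta(z)=\frac{\Gamma(1+i\sigma)}{\Gamma(1-i\sigma)}\left(-\frac z2\right)^{-i\sigma},\qquad|\theta(z)|=e^{\sigma\arg(-z)} .
\end{equation}
The function $\theta$ maps the upper half-plane onto the annulus $\eta<|\theta|<1$. Identity (\ref{green}) gives
\begin{equation}\label{norm}
\|\chi_z\|^2=\frac{1-|\theta(z)|^2}{2\im z},\qquad \im z\neq0 .
\end{equation}

For $\im z>0$ we write $\hat g(z)=\int_0^\infty e^{izt}g(t)\,dt$. Putting the solution $v=e^{-i\bar zt}\bar\chi_z$ into (\ref{cons}), we find for any solution $u$
\begin{equation}\label{lap}
\int_0^{t_1}e^{izt}\left(u_-+\theta u_+\right)dt=\int_0^\infty\chi_zu_0\,dr-e^{izt_1}\int_0^\infty\chi_zu(t_1)\,dr .
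\end{equation}
For the perfect absorber and $t_1\to\infty$ this shows that $\int\chi_zu_0\,dr=\hat a(z)$, with $a$ given by (\ref{a}). The same formula applied to the state $u(t_1)$ shows that the last term of (\ref{lap}) is the transform of a function which vanishes for $t<t_1$.

Let $\Theta$ be the operator in $L^2(0,\infty)$ which multiplies $\hat g$ by $\theta$. By the Paley--Wiener theorem it is causal and $\|\Theta\|\leq1$. Hence (\ref{lap}) means that every solution satisfies
\begin{equation}\label{volt}
u_-+\Theta u_+=a .
\end{equation}
If $u_+=\kappa(t)u_-$ with $\sup|\kappa|<1$, this equation is solved by the convergent series $u_-=\sum_j(-\Theta\kappa)^ja$. For a static centre with $|\kappa|<1$ it becomes
\begin{equation}\label{stat}
\left(1+\kappa\theta(z)\right)\hat u_-(z)=\int_0^\infty\chi_zu_0\,dr .
\end{equation}

In the upper half-plane $\theta=c\,(-iz)^{-i\sigma}$, where $c=2^{i\sigma}\sqrt\eta\;\Gamma(1+i\sigma)/\Gamma(1-i\sigma)$. Consider the Mittag-Leffler series of imaginary order
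\begin{equation}
G(t)=\sum_{j=0}^\infty\frac{\left(-\kappa c\,t^{i\sigma}\right)^j}{\Gamma(1+ij\sigma)} .
\end{equation}
Its terms are bounded by $|\kappa|^j$, because $|\Gamma(1+ij\sigma)|^2\geq\eta^j$. Termwise integration gives $-iz\hat G=(1+\kappa\theta)^{-1}$. Therefore \emph{for every initial state and every static absorbing centre the density of the time of falling is}
\begin{equation}\label{ml}
w(t)=(1-|\kappa|^2)(1-\eta^2)\left|\frac d{dt}\int_0^tG(t-\tau)\,\tau^{-1+i\sigma}F(1/\tau)\,d\tau\right|^2 .
\end{equation}

We can now show that (\ref{ceil}) is sharp. Take a static centre with $|\kappa|=\rho$ and the state $u_0=\bar\chi_z/\|\chi_z\|$. The Cauchy--Schwarz inequality gives $\int_0^\infty|u_-|^2dt\geq2\im z\,|\hat u_-(z)|^2$. Together with (\ref{norm}) and (\ref{stat}), this yields
\[
P(\infty)\geq\frac{(1-\rho^2)\left(1-|\theta(z)|^2\right)}{|1+\kappa\theta(z)|^2}.
\]
We choose $z$ so that $\kappa\theta=-\rho|\theta|$ and let $|\theta|\to\eta$. The right-hand side then tends to $P_{\max}$.

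If $\eta<|\kappa|<1$, there is a point of the upper half-plane with $\theta(z)=-\bar\kappa$. Then $e^{-i\bar zt}\bar\chi_z$ obeys (\ref{bc}), and its norm tends to zero. These decaying states and the range in which they exist are known \cite{werner,dr}. Inequality (\ref{ceil}) supplies the converse, for all states and all centres. We call the falling complete if $P(t)\to1$ at a finite or infinite time. \emph{Under condition (\ref{refl}), complete falling is possible if and only if $\rho>e^{-\pi\sigma}$, that is,}
\begin{equation}\label{gc}
\gamma>\gamma_c=\frac{\hbar^2}{2m}\left[\left(|l|+\frac d2-1\right)^2+\frac{\ln^2\rho}{\pi^2}\right].
\end{equation}
The first term is the usual threshold for an open partial wave. The second term diverges for a perfect absorber, so some reflection is necessary for complete falling.

It remains to decide whether the falling can end in a finite time. Let the centre be static with $|\kappa|<1$, and suppose that $u(t_1)=0$. Then $u_-$ vanishes for $t>t_1$. So $\hat u_-$ is an entire function of exponential type, bounded in the closed upper half-plane. Equation (\ref{stat}) extends analytically to all $z\notin[0,\infty)$.

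Choose $\delta\in(0,\pi)$ with $|\kappa|e^{\sigma\delta}<1$. The ray $\arg(-z)=\delta$ lies in the lower half-plane. On it, (\ref{norm}) and (\ref{stat}) give
\[
|\hat u_-(z)|^2\leq\frac{e^{2\sigma\delta}-1}{2|z|\sin\delta\,\left(1-|\kappa|e^{\sigma\delta}\right)^2}.
\]
This ray cuts the lower half-plane into two sectors, each with an angle smaller than $\pi$. A function of exponential type which is bounded on the sides of such a sector is bounded inside it, by the Phragm\'en--Lindel\"of theorem. Thus $\hat u_-$ is bounded in the whole plane and is a constant. The constant is zero because of the decay along the ray. But then $P(t_1)=0$, which contradicts $u(t_1)=0$.

For $|\kappa|=1$ the norm is conserved. Therefore \emph{for every static centre and every initial state, $u(t)\neq0$ at all finite times}. The normalized density $|u|^2/\|u\|^2$ is then a continuous function of $t$ with values in $L^1$, and it cannot shrink to a point. In particular $\av{r^2}$ never vanishes, and the relation $\av{r^2}=Q(t)$ cannot hold up to $t_f$. Solutions which collapse in a finite time, such as those of \cite{trib}, are incompatible with every condition (\ref{bc}).

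A driven centre behaves differently. Fix $t_*>0$ and $\rho\in(\eta,1)$, and choose $z$ in the upper half-plane with $|\theta(z)|=\rho$. The conformal symmetry \cite{conf} of (\ref{ham}) turns $e^{-i\bar zt}\bar\chi_z$ into the solution
\begin{equation}\label{driven}
u=\frac1{\sqrt\ell}\exp\left(-\frac{ir^2}{2t_*\ell}-\frac{i\bar zt}\ell\right)\bar\chi_z\!\left(\frac r\ell\right),\qquad\ell=1-\frac t{t_*}.
\end{equation}
Its norm is $\|\chi_z\|\exp(-t\im z/\ell)$, which tends to zero as $t\to t_*$. It obeys $u_+=\kappa(t)u_-$ with $\kappa(t)=-\bar\theta(z)\,\ell^{-2i\sigma}$, so that $|\kappa(t)|=\rho$. Hence \emph{above the limit (\ref{gc}), complete falling at any prescribed time is possible if the phase of reflection is driven}. For $\gamma\leq\gamma_c$ it is excluded by (\ref{ceil}).

\section{Neutral atoms near a charged wire of finite radius}

We describe a wire of radius $r_1$ by equation (\ref{ham}) for $r>r_1$ and the absorbing condition \cite{pbo,abr}
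\begin{equation}\label{robin}
r_1u'(r_1)=\zeta\,u(r_1),\qquad\im\zeta<0 .
\end{equation}
The zero-energy solution $\phi=\sqrt{r/\sigma}\,(r^{-i\sigma}+\kappa r^{i\sigma})$ satisfies (\ref{robin}) if
\begin{equation}\label{kz}
\kappa=r_1^{-2i\sigma}\,\frac{\zeta-1/2+i\sigma}{1/2+i\sigma-\zeta}.
\end{equation}
Here $\rho=|\kappa|<1$ does not depend on $r_1$. The phase of $\kappa$ rotates as $r_1\to0$, so we compare the wire with the point centre which has the same $\kappa$.

Let $u_0$ be smooth, with compact support in $r>r_1$. We define $a_1(t)$ by $u(t,r_1)=a_1(t)\phi(r_1)$. The function $\phi$ carries the inward flux $1-\rho^2$, so the density of the time of falling onto the wire is $w_1=|A_1|^2$, where $A_1=\sqrt{1-\rho^2}\,a_1$. The derivative $\dot u$ solves the same problem with the initial value $-iHu_0$, and $A_1(0)=0$. Hence
\begin{equation}\label{tail}
\frac1{2\pi}\int_{-\infty}^\infty E^2|\hat A_1(E)|^2dE=\int_0^\infty|\dot A_1|^2dt\leq\|Hu_0\|^2 .
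\end{equation}

Put $N(r)=\frac i2(\chi_z\phi'-\chi_z'\phi)$. Then $N(0)=1+\kappa\theta$ and $N'=iz\chi_z\phi$. Multiplying the Schr\"odinger equation by $e^{izt}\chi_z$ and integrating over $r>r_1$ and $t>0$, we get $N(r_1)\hat a_1=\int\chi_zu_0\,dr$. Comparison with equation (\ref{stat}) for the point centre gives
\begin{equation}\label{diff}
\hat u_--\hat a_1=\frac{iz\,\hat a_1}{1+\kappa\theta}\int_0^{r_1}\chi_z\phi\,dr .
\end{equation}

We estimate the integral at $z=E+i0$, $E\neq0$. Write $\chi_z=\sqrt{r/\sigma}\,h(\ln r)$. Then $h''+\Lambda h=0$, where $\Lambda=\sigma^2+2Er^2$. As $r\to0$, the quantity $|h'|^2+\sigma^2|h|^2$ tends to $2\sigma^2(1+|\theta|^2)\leq4\sigma^2$. There are three cases.
\begin{itemize}
\item If $E>0$, then $|h|^2+|h'|^2/\Lambda$ does not increase with $r$, so $|h|^2\leq4$.
\item If $E<0$ and $4|E|r_1^2\leq\sigma^2$, then $|h'|^2+\Lambda|h|^2$ does not increase. Since $\Lambda\geq\sigma^2/2$ for $r\leq r_1$, we have $|h|^2\leq8$ there.
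\item If $E<0$ and $4|E|r_1^2>\sigma^2$, the limit of (\ref{norm}) gives $\|\chi_z\|^2=\sigma/|E|$.
\end{itemize}
In each case $\int_0^{r_1}|\chi_z|^2dr\leq4r_1^2/\sigma$. We also have $\int_0^{r_1}|\phi|^2dr\leq(1+\rho)^2r_1^2/2\sigma$ and $|1+\kappa\theta|\geq1-\rho$. With $A=\sqrt{1-\rho^2}\,u_-$, equations (\ref{tail}), (\ref{diff}) and the Plancherel theorem give
\[
\|A-A_1\|\leq\sqrt2\,\frac{1+\rho}{1-\rho}\,\frac{r_1^2}\sigma\,\|Hu_0\| .
\]
The norms of $A$ and $A_1$ do not exceed one. So \emph{the distribution for the wire differs from (\ref{ml}) by at most}
\begin{equation}\label{err}
\int_0^\infty|w_1(t)-w(t)|\,dt\leq2\sqrt2\;\frac{1+\rho}{1-\rho}\;\frac{mr_1^2}{\hbar^2\sigma}\,\sqrt{\av{H^2}_0}\,.
\end{equation}

The remaining partial waves, with $\sigma^2=-\nu^2\leq0$, are not absorbed by a thin wire. For them we take $\chi_z=\sqrt rK_\nu(kr)$ and $A_1=(|\im\zeta|/r_1)^{1/2}u(t,r_1)$. The same integration gives $\frac i2\hat u(r_1)(\zeta\chi_z/r_1-\chi_z')|_{r_1}=\int\chi_zu_0\,dr$. At $z=E+i0$ the function $\chi_z$ is real or outgoing, so $\im(\chi_z'/\chi_z)\geq0$. Therefore
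\[
|\hat A_1(E)|\leq\frac2{\sqrt{|\im\zeta|}}\int_{r_1}^\infty\sqrt r\,|u_0|\left|\frac{K_\nu(kr)}{K_\nu(kr_1)}\right|dr .
\]
For real or imaginary $k$, the modulus $|K_\nu(kr)|$ decreases with $r$ \cite{watson} and diverges at $r=0$. By dominated convergence, every bounded interval of $E$ gives a vanishing contribution to $\int|\hat A_1|^2dE$ as $r_1\to0$ at fixed $\zeta$. Large $|E|$ are controlled uniformly by (\ref{tail}). Thus the probability of absorption tends to zero.

Let the wire be held at a voltage $U$ inside a grounded cylinder of radius $r_2$. For an atom with the induced dipole moment $4\pi\varepsilon_0\alpha E$ in a field $E$, one has \cite{pbo}
\begin{equation}\label{U}
\sigma_l^2=\frac{U^2}{U_1^2}-l^2,\qquad U_1=\frac{\hbar\ln(r_2/r_1)}{\sqrt{4\pi\varepsilon_0\alpha m}} .
\end{equation}
The wave $l=0$ is open at any nonzero voltage. The value $\gamma=\hbar^2/8m$, given in \cite{vt} for the plane, is the threshold in three dimensions.

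We take the geometry used in \cite{vt} for the experiment \cite{dus}, namely $r_1=0.7\,\mu$m and $\ln(r_2/r_1)\approx8.7$. For $^7$Li ($\alpha=24.3$~\AA$^3$) this gives $U_1\approx0.16$~V and $\hbar^2/mr_1^2\approx k_B\times0.14\,\mu$K. At $U=100$~V, $l=0$, $\rho=0$ and $\av{H^2}_0^{1/2}=k_B\times1\,\mu$K, the bound (\ref{err}) is about $0.03$. For $\sigma$ of order one it is useful only at nanokelvin energies or with a thinner wire.

\section{Proposed experiment in a harmonic trap}

The initial wave function of the atoms is usually unknown. This difficulty can be removed by adding a harmonic trap $m\omega^2r^2/2$ coaxial with the wire, which we treat here as infinitely thin.

The trap is bounded near the origin and produces no boundary term at infinity, so (\ref{amp})--(\ref{bdd}) remain valid. The packets (\ref{gauss}) are now solutions if $\ddot y=-\omega^2y$. We take
\[
y=\cos\omega t+\frac{ib}\omega\sin\omega t=\frac{i\sin\omega t}\omega\,(b-i\omega\cot\omega t).
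\]
The argument which led to (\ref{a}) gives, for every initial state and a perfect absorber,
\begin{equation}\label{trap}
w_0(t)=(1-\eta^2)\,\frac{\omega^2}{\sin^2\omega t}\,|F(\omega\cot\omega t)|^2,\qquad0<t<\pi/\omega .
\end{equation}
During half a period the argument of $F$ runs over the whole real axis, so the integral of (\ref{trap}) is $1-\eta^2$. This agrees with the levels $\hbar\omega(2j+1-i\sigma)$, which continue the known spectrum of the singular oscillator \cite{cal}. If $p_l$ are the initial weights of the partial waves, the fraction of atoms left after half a period is
\begin{equation}\label{surv}
S=\sum_{|l|<U/U_1}p_l\exp\left(-2\pi\sqrt{U^2/U_1^2-l^2}\right)+\sum_{|l|\geq U/U_1}p_l .
\end{equation}
It does not depend on the radial state, pure or mixed.

We propose to switch the voltage on for half a period and to count the remaining atoms. For atoms with $l=0$ the prediction is $S=\exp(-2\pi U/U_1)$, whereas every classical atom with zero angular momentum would hit the wire within this time. For hydrogen ($\alpha=0.667$~\AA$^3$), suggested in \cite{vt}, the same geometry gives $U_1\approx2.6$~V.

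The derivation of (\ref{two}) used only (\ref{cons}) and (\ref{refl}), so it also holds in the trap. The fraction $S_l$ left in an open partial wave by a reflecting wire therefore obeys
\begin{equation}
\frac{\left|\sqrt{S_l}-e^{-\pi\sigma_l}\right|}{1-e^{-\pi\sigma_l}\sqrt{S_l}}\leq\rho .
\end{equation}
A measured deviation from $S_l=e^{-2\pi\sigma_l}$ thus gives a lower bound on the reflectivity of the wire, without a model of its surface.

\section{Conclusions}

The time of falling into an inverse square potential is a random quantity. Its distribution is given by (\ref{law}) for a perfect absorber and by (\ref{ml}) for any static absorbing centre. For a perfect absorber, the time $t_f$ of \cite{vt} is a sharp upper bound on the harmonic mean of this distribution.

A centre with reflection amplitude at most $\rho\leq e^{-\pi\sigma}$ captures less than the fraction $P_{\max}$ of any wave packet, and the value (\ref{ceil}) cannot be lowered. Complete falling is possible exactly when the coupling exceeds (\ref{gc}). With a static centre it takes an infinite time. With a driven phase of reflection it can take any prescribed time.

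For a wire of finite radius the distribution holds within the error (\ref{err}). This estimate was obtained without a trap, and it includes surface forces only through the parameter $\zeta$. For an infinitely thin absorbing wire in a harmonic trap, the surviving fraction (\ref{surv}) is independent of the radial state, which makes it a convenient test of the theory.

\end{document}
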